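# Degree distribution of shortest path trees: a proof by random thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Goodman, van der Hofstad and Komjáthy found the limiting degree distribution of the shortest path tree on the complete graph with weak disorder, and on the configuration model with finite- or infinite-variance degrees. Their proof rests on three separate limit theorems for first passage percolation. We give one short proof for all three settings that uses none of these theorems and no coupling to a branching process. Each vertex receives an independent threshold and is reached when a common clock passes it. A law of large numbers shows that the clock nearly solves a convolution equation. That equation determines the clock up to a time shift, which does not affect degrees.

## 1. Introduction

A network that is measured by sending probes from one source reveals only the edges that the probes use. If probes follow routes of least weight, these edges form the *shortest path tree*. To understand the bias of such a measurement, one needs the degree distribution of this tree.

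Bhamidi, Goodman, van der Hofstad and Komjáthy [4] determined its limit for the complete graph and the configuration model. They start from the joint limit law of the distances from the source to several vertices. This law contains a deterministic centering and a random term describing the early growth around the source. Both cancel when degrees are computed. The aim of this paper is to obtain the degree distribution without finding either of them.

### 1.1. Mathematical model

We consider two weighted graphs on $[n]=\{1,\dots,n\}$.

(a) *The configuration model.* Vertex $u$ has $d_u$ half-edges, and all half-edges are paired uniformly at random. (For i.i.d. degrees with odd sum, one degree is increased by $1$.) The edge weights are i.i.d. copies of a variable $Y>0$ with no atoms.

(b) *The complete graph with weak disorder.* The edge weights of $K_n$ are i.i.d. copies of $E^s$, where $s>0$ is fixed and $E$ is standard exponential.

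The source $o$ is a uniform vertex. We write $C(u)$ for the weighted distance from $o$ to $u$, and think of it as the time at which fluid started at $o$ *reaches* $u$. Shortest paths from $o$ are a.s. unique and form a tree $\mathcal T_n$ rooted at $o$. The degree of $u$ in $\mathcal T_n$ is $\deg(u)$, with $\deg(u)=0$ if $u$ is never reached.

### 1.2. Our contribution

We prove the main limit theorem of [4] in all three of its forms (Theorems 2.1, 2.4 and 2.8 there), including parts (a), (b) and (c) of each. The argument needs no estimate on the growth rate of the explored cluster, no analysis of collisions between clusters, and no rate of convergence. In the finite-variance case it also needs less from the degree sequence.

### 1.3. Notation

Throughout, $v$ and $w$ are uniform vertices, independent of each other, of $o$ and of the weighted graph. Since $\mathcal T_n$ has fewer than $n$ edges,
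$$\mathbb E[\deg(v)]\le 2. \tag{1.1}$$
We write $\Lambda$ for a standard Gumbel variable, so $\mathbb P(\Lambda\le x)=\exp(-e^{-x})$. The variables $E_i,\Lambda_i,W_i,\dots$ are independent copies of $E,\Lambda,W,\dots$, and different families are independent. The supremum norm is $\|\cdot\|$, and $\mu*F(t)=\int F(t-y)\,\mu(dy)$.

### 1.4. Organization of the paper

Section 2 states the results and discusses earlier work. Section 3 constructs the thresholds and finds the limit of the clock. Parts (a), (b) and (c) of the theorems are deduced in Sections 4, 5 and 6.

## 2. Main results and discussion

We say that *the degrees of $\mathcal T_n$ converge to $\widehat D$* if, as $n\to\infty$:

- **(a)** $\deg(v)\to\widehat D$ in distribution;
- **(b)** $\widehat p^{(n)}_k:=n^{-1}\#\{u:\deg(u)=k\}\to\mathbb P(\widehat D=k)$ in probability, for every $k$;
- **(c)** $\mathbb E[\deg(v)]\to\mathbb E[\widehat D]=2$.

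The limits are expressed through the same variables $W$ and $V$ as in [4]. We use only the properties listed when they are introduced below.

### 2.1. The complete graph with weak disorder

Let $X_1<X_2<\cdots$ be a Poisson process on $(0,\infty)$ with intensity $\mu_s(dy)=s^{-1}y^{1/s-1}dy$. Put $\lambda=\Gamma(1+1/s)^s$, so that $\int e^{-\lambda y}\mu_s(dy)=1$. Let $W$ be the associated martingale limit [9], which satisfies
$$W>0,\qquad \mathbb E[W]=1,\qquad W\overset d=\sum_{i\ge1}e^{-\lambda X_i}W_i. \tag{2.1}$$

**Theorem 2.1.** *On $K_n$ with edge weights $E^s$, the degrees of $\mathcal T_n$ converge to*
$$\widehat D=1+\sum_{i\ge1}\mathbf 1\{\Lambda_i+\log W_i+\lambda X_i<M\},\qquad M=\max_{i\ge1}\,(\Lambda_i+\log W_i-\lambda X_i).$$

### 2.2. The configuration model with finite-variance degrees

**Condition 2.2.** The empirical distribution of $d_1,\dots,d_n$ converges to the law of a variable $D$, and its mean converges to $\mathbb E[D]<\infty$. Moreover $D\ge2$ a.s. and $\mathbb P(D>2)>0$. For random degrees, convergence is in probability.

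Let $\mathbb P(D^\star=k)=k\,\mathbb P(D=k)/\mathbb E[D]$. When $\mathbb E[D^2\log D]<\infty$, put $\nu=\mathbb E[D^\star-1]>1$ and define $\lambda>0$ by $\nu\,\mathbb E[e^{-\lambda Y}]=1$. The martingale limit now satisfies
$$W>0,\qquad \mathbb E[W]=1,\qquad W\overset d=\sum_{i=1}^{D^\star-1}e^{-\lambda Y_i}W_i. \tag{2.2}$$

**Theorem 2.3.** *Assume Condition 2.2 and $\mathbb E[D^2\log D]<\infty$. Then the degrees of $\mathcal T_n$ converge to*
$$\widehat D=1+\sum_{i=1}^D\mathbf 1\{\Lambda_i+\log W_i+\lambda Y_i<M\},\qquad M=\max_{i\le D}\,(\Lambda_i+\log W_i-\lambda Y_i).$$

In [4], the variables $d_v^2\log d_v$ are assumed uniformly integrable. That assumption gives convergence of the means and, by Fatou's lemma, $\mathbb E[D^2\log D]<\infty$. So Theorem 2.3 contains Theorem 2.4 of [4].

### 2.3. The configuration model with infinite-variance degrees

Let the degrees be i.i.d. copies of $D\ge2$, where $\mathbb P(D>x)=x^{1-\tau}L(x)$ with $\tau\in(2,3)$ and $L$ slowly varying. Condition 2.2 holds by the law of large numbers. Let $V$ be the a.s. finite explosion time of the Markov branching process with offspring $D^\star-1$:
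$$V=\sum_{i\ge1}\frac{E_i}{1+\sum_{j\le i}(D_j^\star-2)},\qquad\text{which satisfies}\qquad V\overset d=\min_{i\le D^\star-1}(V_i+E_i). \tag{2.3}$$

**Theorem 2.4.** *For these degrees and standard exponential edge weights, the degrees of $\mathcal T_n$ converge to*
$$\widehat D=1+\sum_{i=1}^D\mathbf 1\{V_i-E_i>\xi\},\qquad \xi=\min_{i\le D}\,(V_i+E_i).$$

### 2.4. Discussion

#### 2.4.1. Earlier proofs

The proof in [4] uses the limit theorems for distances from [5], [7] and [6], one for each setting. They are extended to several targets by an argument of Salez [17].

The results closest to our Proposition 3.1 are those of Barbour and Reinert [3] and of Bhamidi, van der Hofstad and Komjáthy [8]. They show that the epidemic curve converges after a random time shift, again by branching process approximation. The recent work of Dey and Kim [12] on mean-field models also grows two clusters until they collide. These methods identify the time shift, which ours does not.

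#### 2.4.2. Origin of the ideas

The thresholds on $K_n$ are Sellke's construction [18]. Exploring the configuration model through independent labels and their empirical distributions follows Janson and Luczak [15]. See also [16] for Markovian epidemics, where time is likewise recentered at a hitting time.

The uniqueness statement in Lemma 3.3 is of a known type. It appears for epidemic equations in Diekmann [13], as noted in [3], and for the smoothing transform in [1, 2]. The use of a Choquet–Deny equation for this purpose goes back to Durrett and Liggett [14]. We include a short direct proof.

The comparison of routes in Section 4 is the one behind the formulas of [4]. Closing a one-sided bound by matching means is in the spirit of Salez's argument, which matches marginals.

#### 2.4.3. Results used, and scope

Besides textbook facts, we use two classical theorems.

- *Choquet–Deny* [11]. If a probability measure $p$ on $\mathbb R$ is not concentrated on a lattice, then every bounded measurable $g$ with $g=p*g$ a.e. is a.e. constant. (This follows from the version for continuous $g$ by mollifying.)
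- *The giant component* [10, Theorem 1]. Under Condition 2.2, the largest component of the configuration model has $n-o_{\mathbb P}(n)$ vertices.

The other theorems of [4], such as the tail estimates, analyze the explicit variables $\widehat D$. We do not revisit them.

## 3. Limit theorems for shortest paths

We first put the three settings in a common form. Multiply the weights on $K_n$ by $n^s$, which leaves $\mathcal T_n$ unchanged. In Theorem 2.4 take $Y=E$. Define $\mu$, $h$ and $(Y_i)_{i\le N}$ as follows.

| | $\mu$ | $h(a)$ | $(Y_i)_{i\le N}$ |
|---|---|---|---|
| complete graph | $\mu_s$ | $1-e^{-a}$, for $a\in[0,\infty]$ | $(X_i)_{i\ge1}$, with $N=\infty$ |
| configuration model | law of $Y$ | $1-\mathbb E[(1-a)^{D^\star-1}]$, for $a\in[0,1]$ | copies of $Y$, with $N=D$ |

In both cases $h$ is a continuous distribution function. Put $T=-(\Lambda+\log W)/\lambda$ in Theorems 2.1 and 2.3, and $T=V$ in Theorem 2.4. All three limits then read
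$$\widehat D=1+\#\{i\le N:\ T_j+Y_j+Y_i<T_i\ \text{ for some } j\le N\}. \tag{3.1}$$

Let $G$ be the distribution function of $T$. In the first two settings, $1-G(t)=\mathbb E[\exp(-We^{\lambda t})]$. Thus each of (2.1)–(2.3) gives $1-G(t)=\mathbb E\prod_i(1-G(t-Y_i))$, where the product runs over the Poisson points or over $i\le D^\star-1$. Equivalently,
$$G=h(\mu*G). \tag{3.2}$$
The function $\mu*G$ is finite and continuous: it equals $-\log(1-G)$ on $K_n$, and otherwise it is the distribution function of $T+Y$. In particular, $T$ has no atoms.

Until the end of Section 4 we take the degrees $d_u$ to be deterministic. Condition 2.2 makes them uniformly integrable, so $\max_u d_u=o(n)$.

Call an edge *marked* if it is incident to $v$ or $w$. Let $\mathcal M$ record $o,v,w$, the marked edges and their weights. Put $S=[n]\setminus\{v,w\}$. Call $u\in S$ *exceptional* if $u=o$ or $u$ is a child of $v$ or $w$ in $\mathcal T_n$. In the configuration model, let $r_u$ be the number of half-edges at $u$ that do not belong to marked edges.

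**Proposition 3.1.** *Together with the weighted graph, one can construct thresholds $(Q_u)_{u\in S}$, a random nondecreasing right-continuous clock $A_n:\mathbb R\to[0,\infty)$ and a random time $t_n$ with the following properties.*

(i) *Given $\mathcal M$, the $Q_u$ are independent. On $K_n$ they are standard exponential. In the configuration model, $Q_u$ is the minimum of $r_u$ independent uniform variables on $(0,1)$, with $\min\varnothing=1$.*

(ii) *The time $\sigma_u=\inf\{t:A_n(t)\ge Q_u\}$ satisfies $C(u)\le\sigma_u$, with equality unless $u$ is exceptional.*

(iii) *For every $t\in\mathbb R$, $A_n(t_n+t)\to\mu*G(t)$ in probability.*

### 3.1. Idea of the proof

The clock nearly solves (3.2), and (3.2) determines its solution up to translation. These are the next two lemmas.

**Lemma 3.2.** *There is a construction satisfying* (i) *and* (ii)*, with a random nondecreasing $F_n:\mathbb R\to[0,1]$ and a random time $t_n$ such that*
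$$\|F_n-h(A_n)\|+\|A_n-\mu*F_n\|+|A_n(t_n)-\tfrac12|\to0\quad\text{in probability.} \tag{3.3}$$

**Lemma 3.3.** *Exactly one nondecreasing $F:\mathbb R\to[0,1]$ satisfies $F=h(\mu*F)$ and $\mu*F(0)=\frac12$. It is a translate of $G$.*

We prove Lemma 3.2 in Sections 3.2 and 3.3, and Lemma 3.3 in Section 3.4. A compactness argument in Section 3.5 then gives (iii).

### 3.2. Thresholds: the complete graph

*Proof of Lemma 3.2 for $K_n$.* Condition on $\mathcal M$ and take thresholds as in (i). Start the fluid at $o$ and let it cross marked edges as usual. Replace the unmarked edges by the following rule: an unreached vertex $u\in S$ is reached as soon as $A_n(t)\ge Q_u$, where
$$A_n(t)=\frac1n\sum_{u'\in S}\big(t-C(u')\big)_+^{1/s}.$$
This sum involves only vertices reached before time $t$, so the rule is well defined. Property (ii) holds by construction.

We check that the rule gives the correct law. Suppose that a vertex has just been reached at time $t_0$, and condition on the history. Let $\widetilde A$ be the sum above, restricted to the vertices reached so far.

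In the original model, a rescaled weight exceeds $y$ with probability $\exp(-y^{1/s}/n)$. The unmarked edges from reached vertices $u'$ to unreached vertices have independent weights, conditioned to exceed $t_0-C(u')$. So the first times at which these edges deliver fluid to the unreached vertices of $S$ are independent. Each exceeds $t\ge t_0$ with probability $\exp(\widetilde A(t_0)-\widetilde A(t))$.

The threshold rule gives the same law, because the remaining amounts $Q_u-A_n(t_0)$ are independent standard exponentials. By induction, the distances and the marked edges used by the tree have the same joint law in both models. We may therefore couple the models so that these agree.

Put $F_n(t)=n^{-1}\#\{u\in S:C(u)\le t\}$. Then $A_n=\mu*F_n$ exactly, and (ii) gives
$$\Big|F_n(t)-\frac1n\#\{u\in S:Q_u\le A_n(t)\}\Big|\le\frac{1+\deg(v)+\deg(w)}n .$$
By (1.1) and the Glivenko–Cantelli theorem, $\|F_n-h(A_n)\|\to0$ in probability. Finally, $A_n$ increases continuously from $0$ to $\infty$, so we can choose $t_n$ with $A_n(t_n)=\frac12$. ∎

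### 3.3. Thresholds: the configuration model

*Proof of Lemma 3.2 for the configuration model.* Given $\mathcal M$, the $\ell=\sum_{u\in S}r_u$ unmarked half-edges are paired uniformly. In this proof, "half-edge" means one of these. Since $d_v+d_w$ is tight, $(r_u)$ has the same limiting distribution and mean as $(d_u)$.

**Construction.** Give each half-edge $x$ a uniform label $U_x\in(0,1)$ and a weight $Y_x$ with law $\mu$, all independent. Let $Q_u$ be the least label at $u$. This gives (i).

The fluid crosses marked edges as usual. A half-edge $x$ at $u$ *rings* at time $C(u)+Y_x$. If $x$ is then unpaired, it chooses as its partner the half-edge of least label among the other unpaired ones. The vertex of the partner is reached at that moment, unless it was reached earlier. When the fluid has finished spreading, complete the pairing by letting the unpaired half-edges choose partners by the same rule, in a fixed order.

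Let $a_j$ be the label of the $j$th partner chosen, with $a_0=0$. Put $A_n(t)=a_j$ when exactly $j$ pairs have been formed by time $t$.

Given the weights, the first $j$ pairs and $a_1,\dots,a_j$, the labels of the unpaired half-edges are independent and uniform on $(a_j,1)$. So every partner is a uniform choice, and the pairing is uniform and independent of the weights. Given the pairing, the procedure is Dijkstra's algorithm. The weight of an unmarked edge is drawn when its first endpoint is reached, as the still unused variable $Y_x$ at that endpoint. Hence the construction has the correct law.

If $u\in S$ is unreached at time $t$, then its half-edges are all unpaired, so $Q_u>A_n(t)$. If $u$ is reached through an unmarked edge at time $t$, then one of its labels equals $A_n(t)$. This proves (ii).

Put $F_n=h(A_n)$. To prove (3.3), we count the unpaired half-edges in two ways.

**First count.** The $i$th partner is chosen among $\ell-2i+1$ candidates. Hence
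$$-\log(1-a_j)=\sum_{i\le j}\frac{E_i}{\ell-2i+1}$$
with independent standard exponentials $E_i$. For $j=\lfloor z\ell/2\rfloor$ with $0\le z<1$ fixed, the mean tends to $-\frac12\log(1-z)$ and the variance tends to $0$. By monotonicity in $j$,
$$\max_{0\le j\le\ell/2}\Big|1-a_j-\sqrt{1-2j/\ell}\Big|\to0\quad\text{in probability.} \tag{3.4}$$
So the fraction of half-edges unpaired at time $t$ is $(1-A_n(t))^2+o_{\mathbb P}(1)$, uniformly in $t$.

Ringing times are a.s. distinct, so (3.4) also shows that the largest jump of $A_n$ is $o_{\mathbb P}(1)$. The component of $o$ misses $o_{\mathbb P}(n)$ vertices, and hence $o_{\mathbb P}(n)$ half-edges by uniform integrability. Thus $A_n(\infty)\to1$ in probability. Let $t_n$ be the first time at which $A_n\ge\frac12$, or $0$ if there is none. Then $A_n(t_n)\to\frac12$ in probability.

**Second count.** A half-edge $x$ at $u$ is unpaired at time $t$ exactly when $U_x>A_n(t)$ and $C(u)+Y_x>t$. Let $U_x'$ be the least of the other labels at $u$. If $u$ is not exceptional, then by (ii) the second condition says that $\min(U_x,U_x')>A_n(t-Y_x)$. So $x$ is unpaired exactly when $(U_x,U'_x,Y_x)$ lies in
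$$B_t=\{(a,a',y):\ a>A_n(t),\ a'>A_n(t-y)\}.$$
There are at most $1+d_v+d_w$ exceptional vertices, and they carry $o_{\mathbb P}(n)$ half-edges.

Let $\pi_n$ be the empirical law of the triples $(U_x,U_x',Y_x)$. Let $\pi$ be the product of the uniform law, the law with distribution function $h$, and $\mu$. The number of other half-edges at the vertex of a uniform half-edge converges in law to $D^\star-1$. So for a fixed box $R$, the mean of $\pi_n(R)$ given $\mathcal M$ tends to $\pi(R)$. Different vertices contribute independently, so the conditional variance is at most $\sum_u r_u^2/\ell^2\le\max_u r_u/\ell$. Hence $\pi_n(R)\to\pi(R)$ in probability.

This convergence extends uniformly to all Borel sets $B$ that are *increasing*, meaning closed under increasing any coordinate. To see this, cut each axis into $m$ consecutive intervals of marginal $\pi$-mass $1/m$. If $B$ meets the box with indices $(i,j,k)$, then it contains the box $(i+1,j+1,k+1)$. So each of the at most $3m^2$ diagonals has at most one box that meets both $B$ and its complement. Summing over the $m^3$ boxes $R$,
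$$|\pi_n(B)-\pi(B)|\le\frac3m+\sum_R|\pi_n(R)-\pi(R)|.$$
Now let $n\to\infty$ and then $m\to\infty$.

Every $B_t$ is increasing. So, uniformly in $t$ and up to $o_{\mathbb P}(1)$, the unpaired fraction is also
$$\pi(B_t)=(1-A_n(t))\,(1-\mu*F_n(t)).$$

**Comparison.** The two counts give $\|(1-A_n)(A_n-\mu*F_n)\|\to0$ in probability. Fix $\delta\in(0,\frac13)$. With high probability, this norm and all jumps of $A_n$ are at most $\delta^2$. Then $|A_n-\mu*F_n|\le\delta$ wherever $A_n\le1-\delta$.

If instead $A_n(t)>1-\delta$, then $A_n$ took a value in $[1-2\delta,1-\delta]$ before time $t$. By monotonicity, both $A_n(t)$ and $\mu*F_n(t)$ lie in $[1-3\delta,1]$. Thus $\|A_n-\mu*F_n\|\le3\delta$ with high probability, which proves (3.3). ∎

### 3.4. Uniqueness of the limit

*Proof of Lemma 3.3.* The continuous function $\mu*G$ takes the value $\frac12$, so by (3.2) a translate of $G$ has both properties. Let $F$ be any function with these properties.

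**The setting of Theorem 2.4.** Here $A(t):=\mu*F(t)=\int_{-\infty}^te^{x-t}F(x)\,dx$. So $A$ and $F=h(A)$ are continuous, and
$$A'=h(A)-A,\qquad A(0)=\tfrac12.$$
Since $h$ is locally Lipschitz on $(0,1)$, this determines $A$ forward and backward in time until it hits $1$ or $0$. Beyond such a time, monotonicity forces $A$ to be constant. So $A$, and hence $F$, is unique.

**The settings of Theorems 2.1 and 2.3.** Put $\nu=1$ on $K_n$. In both settings $h$ is nondecreasing and $\nu$-Lipschitz. Also, $p(dy)=\nu e^{-\lambda y}\mu(dy)$ is a probability measure on $(0,\infty)$ with no atoms and with finite mean $\bar p$.

For $c\ge0$, the function $G_c(t)=1-\mathbb E[\exp(-cWe^{\lambda t})]$ is zero or a translate of $G$, so it solves (3.2). Since $\mathbb E[W]=1$, the function $e^{-\lambda t}G_c(t)$ is at most $c$ and tends to $c$ as $t\to-\infty$.

Let $b(t)$ be either $e^{-\lambda t}(G_c(t)-F(t))_+$ or $e^{-\lambda t}|G_c(t)-F(t)|$. The two properties of $h$ give $b\le p*b$. Iterating gives $b\le p^{*k}*b$, and the mass of $p^{*k}$ escapes to $+\infty$. Therefore
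$$\text{if $b$ is bounded and $b(t)\to0$ as $t\to-\infty$, then $b\equiv0$.} \tag{3.5}$$

We show below that $e^{-\lambda t}F(t)$ has a limit $\alpha\in[0,\infty]$ as $t\to-\infty$. This suffices. If $\alpha=\infty$, then (3.5) for the first choice of $b$ gives $F\ge G_c$ for all $c$. Since $W>0$, this forces $F\equiv1$, contradicting $\mu*F(0)=\frac12$. So $\alpha<\infty$, and (3.5) for the second choice of $b$ gives $F=G_\alpha$. Finally, $\mu*G_\alpha(0)$ is strictly increasing in $\alpha$, so $\alpha$ is determined.

It remains to show that the limit exists. For bounded measurable $g$, define
$$Ig(t)=\int p(dy)\int_{t-y}^tg(x)\,dx,\qquad\text{so that}\qquad Ig(t')-Ig(t)=\int_t^{t'}(g-p*g)(x)\,dx. \tag{3.6}$$
Fix $c>0$ and take the first choice of $b$, which lies in $[0,c]$. By (3.6), $Ib$ is nonincreasing. It is also bounded, so it converges at $-\infty$. Put
$$f(t)=e^{-\lambda t}G_c(t)-b(t)=e^{-\lambda t}\min\{F(t),G_c(t)\}.$$
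Then $If$ also converges at $-\infty$. Call its limit $\beta\bar p$.

Take any sequence $x_j\to-\infty$. The functions $x\mapsto e^{\lambda x}f(x_j+x)$ are nondecreasing and at most $ce^{\lambda x}$. By Helly's theorem, along a subsequence $f(x_j+\cdot)$ converges pointwise to a bounded function $g$, and $e^{\lambda x}g(x)$ is nondecreasing.

By dominated convergence $Ig\equiv\beta\bar p$, so (3.6) gives $g=p*g$ a.e. The Choquet–Deny theorem now gives $g=\beta$ a.e., and monotonicity of $e^{\lambda x}g(x)$ gives $g(0)=\beta$. Since the sequence was arbitrary, $f(t)\to\beta$ as $t\to-\infty$.

Thus $\min\{e^{-\lambda t}F(t),c\}$ converges at $-\infty$ for every $c$, and $\alpha$ exists. ∎

### 3.5. Convergence of the clock

*Proof of Proposition 3.1.* Only (iii) remains. By the subsequence criterion for convergence in probability, we may argue deterministically, assuming that the left side of (3.3) tends to $0$. Shift time so that $t_n=0$.

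By Helly's theorem, every subsequence has a further subsequence along which $F_n$ converges pointwise to a nondecreasing $F$. We claim that along it
$$\mu*F_n(t)\to\mu*F(t)\quad\text{for every }t. \tag{3.7}$$
In the configuration model this is bounded convergence.

On $K_n$ we must also control the tail of the integral. Fatou's lemma gives $\mu*F(0)\le\frac12$. Since $\mu$ has infinite mass, this forces $F(-\infty)=0$. For $y\ge2K$, the density of $\mu$ at $y$ is at most $2^{1/s}$ times its density at $y-K$. Therefore
$$\int_{2K}^\infty F_n(t-y)\,\mu(dy)\le2^{1/s}A_n(t-K)\xrightarrow[n\to\infty]{}-2^{1/s}\log\big(1-F(t-K)\big).$$
The right side tends to $0$ as $K\to\infty$. Bounded convergence on $(0,2K]$ completes the proof of (3.7).

By (3.3) and (3.7), we have $A_n\to\mu*F$ pointwise, $F=h(\mu*F)$ and $\mu*F(0)=\frac12$. Lemma 3.3 gives $F=G(\cdot+\gamma)$ for a deterministic constant $\gamma$ that does not depend on the subsequence. Replacing $t_n$ by $t_n-\gamma$ proves (iii). ∎

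## 4. Convergence of the degree distribution

Part (a) of Theorems 2.1, 2.3 and 2.4 is contained in the next statement.

**Proposition 4.1.** *The pair $(\deg(v),\deg(w))$ converges in distribution to two independent copies of $\widehat D$.*

We prove only a lower bound on the degrees, and then show that it is sharp by comparing means. This uses $\mathbb E[\widehat D]=2$, which is derived from (3.1) and (3.2) alone in Lemma 6.1.

*Proof.* Fix $k\ge1$. On $K_n$, select the $k$ lightest edges at $v$, in increasing order. In the configuration model, select the edges of the first $\min(k,d_v)$ half-edges of $v$. Let $v_i$ be their other endpoints and $y_i$ their weights. Select edges at $w$ in the same way, with endpoints $w_i$.

**A lower bound.** Let $\mathcal E_n$ be the event that:

- the vertices $o,v,w$, the $v_i$ and the $w_i$ are all distinct;
- both $v$ and $w$ belong to $\mathcal T_n$;
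- no $v_i$ is a child of $w$, and no $w_i$ is a child of $v$.

The first condition holds with high probability by symmetry on $K_n$, and because $\max_u d_u=o(n)$ in the configuration model. The second holds with high probability by the giant component theorem, and always on $K_n$. For the third, $w$ is independent of $(o,v)$ and the weighted graph, so it is the parent of some $v_i$ with probability at most $k/n$. The same holds with $v$ and $w$ exchanged. Hence $\mathbb P(\mathcal E_n)\to1$.

Suppose that $\mathcal E_n$ occurs and that $\sigma_{v_j}+y_j+y_i<\sigma_{v_i}$. By Proposition 3.1(ii),
$$C(v_i)\le C(v_j)+y_j+y_i\le\sigma_{v_j}+y_j+y_i<\sigma_{v_i}.$$
So $v_i$ is exceptional, which on $\mathcal E_n$ means that it is a child of $v$. Since $v$ also has a parent,
$$\deg(v)\ge L_k(v):=1+\#\{i:\ \sigma_{v_j}+y_j+y_i<\sigma_{v_i}\ \text{ for some }j\}. \tag{4.1}$$
Put $L_k(v)=0$ outside $\mathcal E_n$, so that $\deg(v)\ge L_k(v)$ always. Define $L_k(w)$ in the same way.

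**The limit of the lower bound.** The lists of selected weights at $v$ and $w$ converge jointly to two independent copies of $(Y_i)_{i\le\min(k,N)}$. On $K_n$ this is the Poisson limit of exponential order statistics. In the configuration model it is Condition 2.2.

Jointly with these lists, the thresholds $Q_{v_i},Q_{w_i}$ converge to i.i.d. variables with distribution function $h$, independent of the lists. This follows from Proposition 3.1(i). In the configuration model we also use that the partners of the half-edges of $v$ and $w$ are chosen uniformly, so that the $r_{v_i},r_{w_i}$ converge to independent copies of $D^\star-1$.

Now $\sigma_u-t_n\le t$ exactly when $Q_u\le A_n(t_n+t)$. By Proposition 3.1(iii), $A_n(t_n+t)$ converges to the constant $\mu*G(t)$. Also, $h$ is continuous and $h(\mu*G(t))=G(t)$. Hence the times $\sigma_{v_i}-t_n$ and $\sigma_{w_i}-t_n$ converge jointly to independent copies of $T$, independent of the lists of weights.

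The shift $t_n$ cancels in (4.1). Ties have probability zero in the limit, because $T$ has no atoms and $Y_i>0$. So $(L_k(v),L_k(w))$ converges to two independent copies of $\widehat D^{(k)}$, the variable (3.1) with $N$ replaced by $\min(k,N)$.

**The lower bound is sharp.** The difference $\deg(v)-L_k(v)$ is a nonnegative integer, and $L_k(v)\le k+1$. So (1.1) gives
$$\limsup_{n\to\infty}\mathbb P\big(\deg(v)\ne L_k(v)\big)\le2-\lim_{n\to\infty}\mathbb E[L_k(v)]=2-\mathbb E[\widehat D^{(k)}].$$
The same holds for $w$. As $k\to\infty$, we have $\widehat D^{(k)}\uparrow\widehat D$, so the right side tends to $2-\mathbb E[\widehat D]=0$. This proves the proposition on $K_n$ and for deterministic degrees.

For random degrees, every subsequence has a further subsequence along which Condition 2.2 holds a.s. Apply the result conditionally on the degrees, and use bounded convergence. ∎

## 5. Convergence of the empirical degree distribution

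*Proof of part (b) of Theorems 2.1, 2.3 and 2.4.* By Proposition 4.1,
$$\mathbb E\big[\widehat p_k^{(n)}\big]=\mathbb P(\deg(v)=k)\to\mathbb P(\widehat D=k),$$
$$\mathbb E\big[(\widehat p_k^{(n)})^2\big]=\mathbb P(\deg(v)=\deg(w)=k)\to\mathbb P(\widehat D=k)^2.$$
Chebyshev's inequality gives the claim. ∎

## 6. Average degrees

In [4], the mean of $\widehat D$ is found by a separate integration in each setting. One symmetry covers all three.

**Lemma 6.1.** $\mathbb E[\widehat D]=2$.

*Proof.* Put $\xi_i=\inf_{j\le N,\,j\ne i}(T_j+Y_j)$. Since $Y_i>0$, the index $i$ is counted in (3.1) exactly when $\xi_i+Y_i<T_i$.

Let $T'$ be an independent copy of $T$. For measurable $\varphi\ge0$,
$$\mathbb E\sum_{i\le N}\varphi(Y_i,T_i,\xi_i)=\kappa\int\mathbb E[\varphi(y,T,T')]\,\mu(dy). \tag{6.1}$$
On $K_n$ this is the Mecke formula for the Poisson process $(X_i,T_i)$, with $\kappa=1$. In the configuration model it is size-biasing, with $\kappa=\mathbb E[D]$. In each case the remaining points are a copy of the Poisson process, or $D^\star-1$ independent pairs, so their minimum has law $G$ by (3.2).

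The right side of (6.1) is unchanged when $T$ and $T'$ are exchanged. Hence
$$\mathbb E[\widehat D-1]=\mathbb E\,\#\{i:\xi_i+Y_i<T_i\}=\mathbb E\,\#\{i:T_i+Y_i<\xi_i\}=1.$$
The last equality holds because $\min_i(T_i+Y_i)$ is a.s. attained at exactly one index. It is attained because $\mu*G$ is finite, so only finitely many terms lie below any level. The index is unique because $T$ has no atoms. ∎

*Proof of part (c) of Theorems 2.1, 2.3 and 2.4.* Part (a), Fatou's lemma and Lemma 6.1 give $\liminf_n\mathbb E[\deg(v)]\ge\mathbb E[\widehat D]=2$. The matching upper bound is (1.1). ∎
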